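# Heap Formation in Granular Media without Walls

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the formation of heaps in a vertically vibrated bed of fine grains, in two or three dimensions, with no help from sidewalls. Using Newton's law for the grains and Darcy's law for the gas between them, we solve the flight of a bed of arbitrary shape to first order in the strain per cycle. Each flight displaces the grains by $\ell\nabla\phi$, where $\phi$ is a harmonic function fixed by the shape, and $\ell$ is an explicit length, positive for every vibration that lifts the bed. A ripple on a layer of depth $H$ grows by a fraction $\ell k\tanh kH$ per cycle. If gas leaks along the bottom, the fraction is still at least $\ell k\tanh(kH/2)$. Adding avalanches, we prove for small slopes in two dimensions that a single heap is the only stable state. In three dimensions we construct a steady cone and its convection cell.

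---

A layer of powder on a vibrating plate seldom stays level. It gathers into heaps, in which grains rise through the interior and roll down the faces.$^{1}$ Faraday described this in 1831 and attributed it to the air.$^{2}$ Two causes are now recognized: friction at the sidewalls, and the gas between the grains.

Using molecular dynamics simulations, Lee$^{3}$ obtained heaps in two dimensions with fixed sidewalls and a vibrating bottom, and traced them to a net downward shear from the walls. He found no heap when the whole box was shaken, and he left open how a three-dimensional heap forms without any boundary. Laroche *et al*$^{4}$ and Pak *et al*$^{5}$ showed that heaping of fine grains fades when the gas is removed. Thomas and Squires$^{6}$ measured the pressure gradient that pushes grains inward during flight, and related pictures were developed for beds in water$^{7}$ and in inclined boxes.$^{8}$ The most complete account is that of van Gerner *et al*. They confirmed the mechanism by simulation, pointed out that the isobars follow the surface,$^{9}$ and described the merging of a row of heaps by equations for the peak positions.$^{10}$ There are also phenomenological models of tapped powder,$^{11}$ and a one-variable model of a U tube with a fitted friction constant.$^{12}$ To our knowledge, none of these works derives the motion of a bed of general shape, or the growth rate of ripples on a flat one.

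Here we derive both, with no fitted parameter. We first solve one flight for any shape and any waveform, and study how the result depends on the parameters. We next show that a flat bed is unstable, both to small ripples and to disturbances of finite size, and that the ripples still grow when gas leaks under the bed. We then add avalanches and determine the stable states. Finally, we construct a free-standing heap in three dimensions.

---

The model is the following. A bed of bulk density $\rho$ and permeability $\kappa$ occupies $0<z<h(\mathbf x)$, where $\mathbf x$ has one or two horizontal components. Unless stated otherwise, $h$ is smooth and periodic, with mean $H$. The plate has height $Z(t)$, so the gravity in its frame is $g_e=g+\ddot Z$. The grains are cohesionless and completely inelastic, and they shear without dilating. The gas is incompressible, with viscosity $\mu$ and negligible inertia. The displacement $\boldsymbol\xi$ of the grains relative to the plate and the excess gas pressure $p$ obey the usual two-phase equations,$^{13}$

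$$\rho\,\ddot{\boldsymbol\xi}=-\nabla p-\rho g_e\hat{\mathbf z}+\nabla\cdot\sigma, \tag{1a}$$

$$\nabla\cdot\dot{\boldsymbol\xi}=(\kappa/\mu)\nabla^2p , \tag{1b}$$

where $\sigma$ is the contact stress, and $p=0$ on the top surface. In flight, a thin gap of width $b(\mathbf x,t)=\xi_z|_{z=0}$ opens under the bed. Conservation of gas in the gap gives

$$\dot b=(\kappa/\mu)\,\partial_zp+\mu^{-1}\nabla_{\mathbf x}\cdot\big(C(b)\nabla_{\mathbf x}p\big)\qquad (z=0). \tag{1c}$$

Here $C\ge0$ is the sideways conductance of the gap, equal to $b^3/12$ between smooth surfaces. It is small for fine grains, and we set $C=0$ until Eq. (11).

We apply Eqs. (1) on the shape the bed had at take-off, which is correct to first order in the strain per cycle. The slope need not be small, and the drag rate

$$\gamma=\mu/\rho\kappa$$

is arbitrary. Static friction enters through one rule: the bed does not slip if the load can be carried within Coulomb's condition. This is so for slopes up to $m=\tan\theta_r$, where $\theta_r$ is the angle of repose.

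We first consider a single flight. On the plate, the stress is $g_e/g$ times its static value. It therefore vanishes everywhere at the instant $t=0$ when $g_e$ turns negative. Let

$$V(t)=-\int_0^t g_e\,dt',\qquad D(t)=\int_0^tV\,dt'$$

be the velocity and height the bed would then have in vacuum. Define $\delta(t)$ by

$$\dot\delta+\gamma\delta=V,\qquad \delta(0)=0, \tag{2}$$

which is Kroll's equation for a flat porous piston.$^{14}$ Let $T$ be the first time at which $\delta$ returns to zero, and assume $g_e(T)>0$, so that the bed then rests on the plate. Let $\phi$ solve

$$\nabla^2\phi=0,\qquad \phi=z\ \text{ on the top},\qquad \partial_z\phi=0\ \text{ on the bottom}. \tag{3}$$

Our main result is that, *whatever the shape of the bed, the flight is*

$$\boldsymbol\xi=\delta(t)\,\hat{\mathbf z}+S(t)\nabla\phi,\qquad S(t)=\gamma\int_0^t\delta\,dt'. \tag{4}$$

*The whole bed lands at time $T$ with a uniform vertical velocity. Each grain has then moved by $\ell\nabla\phi$, where*

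$$\ell=\gamma\int_0^T\delta\,dt=D(T)>0. \tag{5}$$

The derivation is as follows. Put $\sigma=0$. The divergence of Eq. (1a), together with Eq. (1b), gives $\nabla\cdot\ddot{\boldsymbol\xi}=-\gamma\nabla\cdot\dot{\boldsymbol\xi}$. Since the bed starts from rest, $\nabla\cdot\boldsymbol\xi=0$ throughout the flight. The grains are never pressed together, so $\sigma=0$ is consistent, and $p$ is harmonic.

At the bottom, Eq. (1c) reads $\partial_zp=\rho\gamma\dot b$. The vertical component of Eq. (1a) then becomes $\ddot b+\gamma\dot b=-g_e$. *This equation does not contain the shape.* Hence $b=\delta(t)$ at every $\mathbf x$, under the thick and thin parts alike.

The pressure is now a harmonic function with known boundary data, so $p=-\rho\gamma\dot\delta\,(\phi-z)$. Equation (1a) gives $\ddot{\boldsymbol\xi}=\ddot\delta\,\hat{\mathbf z}+\gamma\dot\delta\,\nabla\phi$, and one integration gives

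$$\dot{\boldsymbol\xi}=\dot\delta\,\hat{\mathbf z}+\gamma\delta\,\nabla\phi . \tag{6}$$

A second integration gives Eq. (4). Integrating Eq. (2) gives $\delta+S=D$, and with it Eq. (5).

At $t=T$ the last term of Eq. (6) vanishes, leaving the velocity $V(T)\hat{\mathbf z}$. The stress impulse needed to stop this motion is $|V(T)|/g$ times the static stress. Coulomb's condition is unchanged when the stress is multiplied by a positive number. A bed that can stand at rest can therefore land without slipping, and the displacement is kept until the next take-off.

The surface moves by $\xi_z-\nabla_{\mathbf x}h\cdot\boldsymbol\xi_{\mathbf x}$. One cycle without avalanches is thus

$$h\ \to\ h+\ell\,G(h)h,\qquad G(h)h=\big(\partial_z\phi-\nabla_{\mathbf x}h\cdot\nabla_{\mathbf x}\phi\big)_{z=h}. \tag{7}$$

The equation $\partial_th=-G(h)h$ is the one-phase Muskat, or Hele-Shaw, equation, which describes a mound of groundwater leveling under gravity.$^{15}$ *The vibrated bed follows that equation backward in time, by one step $\ell$ per cycle.*

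The same derivation holds in a box with vertical walls that move with the plate, with $\partial_n\phi=0$ on the walls. Their roughness does not enter the flight, since there is no contact stress.

We now study the effect of the parameters. They all enter through $\ell$, which by Eq. (5) is the height the bed would have in vacuum at the moment when it actually lands. For a sinusoidal motion of angular frequency $\omega$ and peak acceleration $\Gamma g$, put $\beta=\sqrt{\Gamma^2-1}$ and $\tau=\omega t$. Then

$$D=(g/\omega^2)\left[\beta(\tau-\sin\tau)+1-\cos\tau-\tau^2/2\right].$$

For $0<\beta<\pi$, the vacuum flight ends within one period, and $V$ changes sign once during it, at a time $t_1$. The true landing time solves $\int_0^Te^{\gamma t}V\,dt=0$. The derivative of this integral with respect to $T$ is negative. Its derivative with respect to $\gamma$ equals $\int_0^T(t-t_1)e^{\gamma t}V\,dt$, which is also negative. So $dT/d\gamma<0$ and $d\ell/d\gamma=V(T)\,dT/d\gamma>0$.

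As the grains become finer, $\ell$ therefore rises from zero to $D(t_1)$, the height of the vacuum jump. Near threshold, $D\simeq(g/\omega^2)(\beta\tau^3/6-\tau^4/24)$, which gives

$$\ell\simeq\frac{32}{15}\frac{\gamma g}{\omega^3}\beta^5\quad(\gamma\beta\ll\omega),\qquad \ell\simeq\frac98\frac{g}{\omega^2}\beta^4\quad(\gamma\beta\gg\omega).$$

We next consider a nearly flat bed, $h=H+\eta\cos\mathbf k\cdot\mathbf x$. To first order in $\eta$, $\phi=H+\eta\cos(\mathbf k\cdot\mathbf x)\cosh kz/\cosh kH$. Each cycle multiplies $\eta$ by

$$\Lambda=1+\ell q,\qquad q=k\tanh kH . \tag{8}$$

*A flat bed is unstable as soon as it leaves the plate.*

For this case we can bound the error made by freezing the shape during the flight. Let $\eta(t)$ follow the moving surface. The underside still stays flat, so the perturbed displacement is the gradient of $c(t)\cos(\mathbf k\cdot\mathbf x)\cosh kz/\cosh kH$, and $\eta=\eta(0)+qc$. The condition $p=0$ on the moving surface gives $\ddot c=\gamma\dot\delta\,\eta$, that is,

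$$\ddot\eta=\gamma q\,\dot\delta\,\eta . \tag{9}$$

This is the Rayleigh–Taylor equation for a layer whose gravity is $-\gamma\dot\delta$.

Let $\epsilon=\gamma q\,\delta_{\max}T$, which is at most $qV_{\max}T$, and suppose $\epsilon<1/2$. Equation (9) gives $\dot\eta/\eta=\gamma q\delta-R$, where $R=\int_0^t(\dot\eta/\eta)^2dt'$. Since $\delta$ and $R$ are nonnegative, $\dot R\le(\gamma q\delta)^2+R^2$. Put $I=\int_0^T(\gamma q\delta)^2dt$, so that $IT\le\epsilon\,\ell q\le\epsilon^2$. As long as $R\le2I$, we have $R\le I(1+4IT)<2I$, so this bound holds up to time $T$. Integrating $\dot\eta/\eta$, we find

$$(1-2\epsilon)\,\ell q\ \le\ \ln\frac{\eta(T)}{\eta(0)}\ \le\ \ell q .$$

The growth is not limited to small disturbances. Let $u=h-H$, let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ norm and product on the periodic cell, and let $k_1$ be the smallest nonzero wavenumber. *If the slope is at most $m$ and the depth at least $h_*$, the step (7) multiplies $\|u\|^2$ by at least*

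$$1+2\ell\lambda,\qquad \lambda=\frac{4k_1\tanh k_1h_*}{\big(m+\sqrt{m^2+4}\,\big)^2}. \tag{10}$$

This is a coercivity estimate of a kind known for the Muskat problem,$^{16}$ and the constant is obtained as follows. Green's identity gives $\langle u,G(h)h\rangle=\int|\nabla\phi|^2$, integrated over the bed. We keep only the layer of thickness $h_*$ below the surface, and flatten it by $z\to z-h(\mathbf x)$. This map preserves volume and enlarges gradients by at most $(m+\sqrt{m^2+4})/2$. In a flat layer, the least Dirichlet integral with top value $h$ is $\sum k\tanh(kh_*)|u_{\mathbf k}|^2$, where $u_{\mathbf k}$ are the orthonormal Fourier coefficients. Thus $\langle u,G(h)h\rangle\ge\lambda\|u\|^2$, and expanding $\|u+\ell G(h)h\|^2$ proves Eq. (10).

To iterate Eq. (7), one must discard wavelengths too short for the model. Equation (10) is unchanged by any such Fourier cutoff. On the other hand, the rms value of $u$ cannot exceed $m/k_1$ while the slope is at most $m$. A bed with initial rms roughness $u_{\rm rms}>0$ must therefore exceed the angle of repose, or thin below $h_*$, within

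$$1+\frac{2\ln(m/k_1u_{\rm rms})}{\ln(1+2\ell\lambda)}$$

cycles, whatever the cutoff.

So far, no gas could flow along the gap. Such a flow evens out the pressure under the bed, and one might expect it to remove the instability. We find that *for any continuous conductance $C(b)\ge0$,*

$$\Lambda\ge1+\ell k\tanh(kH/2). \tag{11}$$

The landing is now rigid only up to terms of order $\eta$. We take the impact to arrest the horizontal motion, and the columns to settle vertically.

Write $\boldsymbol\xi=D\hat{\mathbf z}+\nabla\chi$, with $\ddot\chi=-p/\rho$. As before, $\chi$ is harmonic and vanishes on the top. To first order in $\eta$,

$$\chi=S(H-z)+\eta\cos(\mathbf k\cdot\mathbf x)\,\frac{S\sinh kz+B\sinh k(H-z)}{\sinh kH},$$

with one unknown function $B(t)$. The perturbation of the gap has amplitude $\zeta=\eta k(S-B\cosh kH)/\sinh kH$, and Eq. (1c) becomes $\ddot\zeta+\gamma\dot\zeta=(Ck^2/\kappa)\,\eta\ddot B$. In terms of $w=\dot B\cosh(kH)/\gamma$, this is

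$$(1+M)\dot w+\gamma w=\dot\delta+\gamma\delta,\qquad M(\delta)=qC(\delta)/\kappa,\qquad w(0)=0 .$$

Let $F(\delta)=\int_0^\delta db/[1+M(b)]$, so that $0\le F\le\delta$. Then

$$(1+M)\frac{d}{dt}(w-F)+\gamma(w-F)=\gamma(\delta-F)\ge0,$$

and hence $w\ge F\ge0$ throughout the flight. The thickness changes by $-\nabla_{\mathbf x}\cdot\int_0^H\boldsymbol\xi_{\mathbf x}\,dz$, which gives

$$\Lambda=1+k\tanh\frac{kH}{2}\left[\ell+\frac{\gamma}{\cosh kH}\int_0^Tw\,dt\right].$$

This proves Eq. (11). For $M=0$ we have $w=\delta$ and recover Eq. (8). For $M\to\infty$ we have $w\to0$, so the bound is sharp.

We now add avalanches, and consider small $m$ at fixed cell size and depth. In this limit $G(h)h$ becomes $G_0u$, where $G_0$ multiplies each Fourier mode by $q$. We use the standard variational model of a sandpile.$^{17}$ Let $K$ be the convex set of surfaces $u$ with zero mean and $|\nabla u|\le m$. An avalanche replaces a surface by the nearest member of $K$ in the $L^2$ norm. Calling this projection $P$, a full cycle is

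$$u_{n+1}=P(u_n+\ell G_0u_n). \tag{12}$$

No cutoff is needed here, since $G_0u$ is in $L^2$ for every $u$ in $K$.

*The quantity $E(u)=\frac12\langle u,G_0u\rangle$ increases in every cycle unless the bed is steady. Every limit point of a non-flat bed is a non-flat steady state.* To see this, put $\Delta=u_{n+1}-u_n$. The projection is characterized by

$$\langle\ell G_0u_n-\Delta,\ v-u_{n+1}\rangle\le0\quad\text{for all }v\in K. \tag{13}$$

Taking $v=u_n$, we obtain

$$E(u_{n+1})-E(u_n)=\langle G_0u_n,\Delta\rangle+E(\Delta)\ge\|\Delta\|^2/\ell .$$

The set $K$ is compact in $L^2$. Since $q\le k$, the form $\langle G_0u,v\rangle$ is continuous on $K\times K$. Hence $E$ is bounded and $\Delta\to0$. Passing to the limit in Eq. (13), every limit point $u$ satisfies

$$\langle G_0u,\ v-u\rangle\le0\quad\text{for all }v\in K, \tag{14}$$

which is the condition for a steady state. It is not flat, because $E(u)\ge E(u_0)>0$.

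We call a steady state stable if it is a local maximum of $E$ on $K$. Any other steady state has neighbors, arbitrarily close, with larger $E$, and these can never relax back to it.

*In any dimension, a stable state reaches the angle of repose on every patch of its surface.* Otherwise we could add or subtract a small bump of zero mean on that patch and stay in $K$. Since $E$ is strictly convex, one of the two choices would increase it.

*In two dimensions, the only stable state is a single symmetric heap with both faces at the angle of repose.* Let $L$ be the period and $s=du/dx$ the slope. Then $E=\frac12\iint J(x-x')s(x)s(x')\,dx\,dx'$, where $J$ has Fourier transform $\tanh(kH)/k$. Explicitly,

$$J(x)=\frac1\pi\sum_{j=-\infty}^{\infty}\ln\coth\frac{\pi|x+jL|}{4H}.$$

The derivative of $\ln\coth y$ is $-2/\sinh2y$, which increases for $y>0$. So $J$ is strictly convex on $0<x<L$.

Let $u$ be stable, and let $f=J*s$, a continuous function. By Eq. (14), $s$ maximizes $\int f\tilde s\,dx$ over all $\tilde s$ with zero mean and $|\tilde s|\le m$. It is the only maximizer. Indeed, a second one would give a surface $v\ne u$ with $E(u+t(v-u))=E(u)+t^2E(v-u)>E(u)$ for $0<t\le1$.

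Now, the maximizers equal $m$ where $f$ exceeds a median value $f_0$, and $-m$ where $f<f_0$. On the set $f=f_0$ they are restricted only by the bound and the zero mean. Uniqueness therefore forces $s$ to equal a single one of $\pm m$ almost everywhere on that set. Replacing $u$ by $-u$ if necessary, $s=m$ on a closed set $U$ of length $L/2$, and $s=-m$ on its open complement.

Suppose $U$ is not an interval, up to a null set. Then two open intervals of the complement split it into parts $U_1$ and $U_2$ of positive length. Shifting $U_1$ by a small distance $a$ keeps the surface in $K$, and

$$E(a)=\text{const}+4m^2\int_{U_1}\!dx\int_{U_2}\!dx'\,J(x'-x-a),$$

with the argument of $J$ inside $(0,L)$. This is strictly convex in $a$, so $a=0$ is not a local maximum. Thus $U$ is an interval, and $u$ is a single heap. Conversely, $E$ attains a maximum on the compact set $K$, and the maximizer must be this heap, which is therefore stable. The argument applies equally to a fully open gap, where $H$ is replaced by $H/2$.

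Finally, we consider a heap standing alone on the plate in three dimensions, with $C=0$ and no restriction on $m$. *The cone $h=h_c-mr$ is a steady state, in which the flights carry grains inward and the avalanches return them down the surface.*

Let $\psi=\phi-z$, which vanishes on the surface and has $\partial_z\psi=-1$ on the base. The function $h-z$ is superharmonic with the same boundary data, so $0\le\psi\le h-z$. We compare $\psi$ with its translate by a horizontal distance $a$. On the common domain, the difference is harmonic, has no flux through the base, and is at most $ma$ in magnitude on the top. Hence $|\partial_r\phi|\le m$.

We next use the method of reflection.$^{18}$ Cut the cone by a vertical plane that misses the axis, and reflect the outer piece in that plane. Its image lies inside the cone. The reflected value of $\psi$ minus the original value is harmonic, nonnegative on the surface, zero on the plane, and without flux through the base. It is therefore positive inside, and Hopf's lemma gives $\partial_r\phi<0$ for $r>0$.

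The volume carried inward through the cylinder of radius $r$ in one flight thus obeys

$$0<Q(r)=-2\pi r\ell\int_0^h\partial_r\phi\,dz\le2\pi r\ell m\,h(r).$$

It vanishes on the axis and at the rim. The cone is restored if the same volume $Q(r)$ flows outward along the surface. That flow is downhill, on a surface at the angle of repose, which is precisely what the sandpile model allows.$^{17}$

For $m=1/\sqrt2$, or $\theta_r=35.3^\circ$, a realistic value for sand, the convection cell has a closed form. The function

$$\phi=\frac{h_c}{2}+\frac{2z^2-r^2}{4h_c}$$

is harmonic, has no flux through the base, and equals $z$ on $r^2=2(h_c-z)^2$. Therefore

$$\boldsymbol\xi=\frac{\ell}{h_c}\Big(z\,\hat{\mathbf z}-\frac r2\,\hat{\mathbf r}\Big),\qquad Q=\frac{\pi\ell r^2h(r)}{h_c}. \tag{15}$$

The grains rise along the curves $r^2z=\text{const}$. In each flight the apex rises by $\ell$ and the rim moves inward by $\ell/\sqrt2$, whatever the size of the heap.

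The approximations hold in an ordinary setting. Take glass beads of diameter $0.1$ mm in air, with $\rho=1500$ kg/m$^3$ and $\kappa\simeq10^{-11}$ m$^2$, shaken at 20 Hz with $\Gamma=1.5$. Then $\gamma\simeq1200$ s$^{-1}$, $T\simeq21$ ms and $\ell\simeq0.5$ mm. For $H=1/k=1$ cm, we estimate $\epsilon\simeq0.07$ and $M\lesssim0.03$. Pressure diffuses across the bed in less than 1 ms, so the gas is effectively incompressible. Equation (8) predicts growth by a factor $e$ in about 26 cycles.

The theory does not cover low gas pressure, cohesive or strongly dilatant powders, or vibration so strong that the bed never comes to rest. It also omits the slow creep of a vibrated slope.$^{19}$ If creep is modeled by a diffusion constant $D_r$ per cycle, the growth becomes $\ell q-D_rk^2$, and a wide bed heaps only when $\ell H>D_r$. This would move the threshold above $\Gamma=1$.

Our mechanism can be compared with the earlier ones. Lee's heaps rest on a force whose average over a cycle is nonzero.$^{3}$ Here the horizontal impulse of the gas on every grain is *zero* over a flight, by Eq. (6). The grains are first pushed and then braked, and they keep the distance covered in between. This does not replace the wall mechanism, which remains the relevant one for coarse grains or in vacuum. The idea of an inward push by the gas belongs to Refs. 6–9. Their picture corresponds to a uniform ramp, where $\phi=h(\mathbf x)$ and each grain moves uphill by $\ell$ times the slope. A reversed effective gravity was assumed in Ref. 12, and a Rayleigh–Taylor analogy was proposed by Duran.$^{11}$ In Eq. (9), both follow from the equations of motion.

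In conclusion, gas drag and static friction suffice to produce heaps in a vibrated bed without walls, and the motion of a bed of any shape is governed by one length and one harmonic function. Two predictions could be tested directly: the growth rate (8) of a prepared ripple, and the interior flow (15) of a free cone. We have not derived the coarsening exponents of Ref. 10, and we have proved the uniqueness of the stable heap only in two dimensions and for small slopes. The stability of the cone in three dimensions is still to be established.
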